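\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Sph{\mathbb{S}}
\def\T{\mathbb{T}}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\Mot{\mathrm{Mot}}
\def\Cat{\mathrm{Cat}^{\mathrm{perf}}}
\def\Perf{\mathrm{Perf}}
\def\Mod{\mathrm{Mod}}
\def\HH{\mathrm{HH}}
\def\Hom{\mathrm{Hom}}
\def\map{\mathrm{map}}
\def\op{\mathrm{op}}
\def\id{\mathrm{id}}
\def\ch{\mathrm{ch}}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\mo}[1]{\langle #1\rangle}

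\begin{document}
\title{A rational noncommutative motive that differs from its opposite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a dg category over $\Q$ whose localizing motive is rational and
is not equivalent to the motive of the opposite category. The two motives
remain different over every field of characteristic zero. Earlier examples
come from Brauer groups and disappear after rationalization. We also give a
criterion, asked for by Lehner, under which a category and its dual have the
same motive, and we use the involution on Waldhausen's $A(*)$ to show that its
conclusion can fail for a motive with two cells.
\end{abstract}

\maketitle

\section{Introduction}
The standard invariants of a ring do not distinguish left from right. A ring
and its opposite have isomorphic algebraic $K$-groups, Hochschild homology
groups and cyclic homology groups, and the same is true for a dg category or a
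small stable $\infty$-category $\cC$. All these invariants factor through the
localizing motive $U(\cC)$ of Blumberg, Gepner and Tabuada \cite{BGT1}. One
might therefore expect an equivalence
\begin{equation} \label{eq:question}
U(\cC) \simeq U(\cC^\op).
\end{equation}

Lehner discusses this expectation in \cite{Le1}. He points out two families of
categories of sheaves for which the analogue of \eqref{eq:question} holds
although the categories need not be self-dual, and he asks for a criterion
that covers both. He also records a counterexample, which goes back to Tabuada
\cite{Ta}: if $D$ is a central division algebra of order three in the Brauer
group of $\Q$, then $U(D) \not\simeq U(D^\op)$.

The obstruction in this example is torsion, and it depends on the arithmetic
of the ground field. It vanishes over a splitting field of $D$. It also
vanishes rationally, because an Azumaya algebra has the same rational motive
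as its center \cite{TV}. As far as we know, it has been open whether
\eqref{eq:question} always holds after rationalization.

We show that it does not. In Theorem \ref{thm:main} we obtain a dg category
$\cC$ over $\Q$ such that
$$ U(\cC \otimes F) \otimes H\Q \not\simeq U(\cC^\op \otimes F) \otimes H\Q $$
for every field $F$ of characteristic zero, algebraically closed fields
included. In particular there is a rational motive which is not the rational
motive of any category with a duality. Before turning to this example we give
an answer to Lehner's question in Section \ref{sec:cell}. There we also
construct a category $\cC$ whose motive has two cells and for which
$K_{13}(\cC \otimes \cC)$ and $K_{13}(\cC \otimes \cC^\op)$ are finite groups
of different orders.

The rational obstruction is a sign. Passage to the opposite category reverses
the cyclic bar construction and so replaces Connes' operator $B$ by $-B$. We
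write down a map of mixed complexes whose isomorphism class is changed by this
replacement. Algebraic $K$-theory is homotopy invariant on regular rings and
agrees with cyclic homology on nilpotent ideals, and we use this contrast to
show that a single motive can remember such a map. Once this is set up, the
sign is found by a computation with a $4\times 4$-matrix.

\section{Localizing motives} \label{sec:mot}
Let $\Cat$ be the $\infty$-category of small idempotent complete stable
$\infty$-categories. By a \emph{localizing invariant} we mean a functor from
$\Cat$ to a presentable stable $\infty$-category that preserves filtered
colimits and sends exact sequences to cofiber sequences. We evaluate it on a
ring or ring spectrum $R$ by evaluating it on $\Perf(R)$. The sphere spectrum
is denoted by $\Sph$.

\begin{thm} \label{thm:mot} \cite{BGT1,BGT2,RSW}
There is a localizing invariant $U\colon \Cat \ra \Mot$ with the following
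properties.
\begin{enumerate}
\item Composition with $U$ identifies colimit preserving functors on $\Mot$
with localizing invariants.
\item The category $\Mot$ is presentably symmetric monoidal and $U$ is
symmetric monoidal. Symmetric monoidal localizing invariants give symmetric
monoidal functors on $\Mot$.
\item The functor $K(M) = \map(U(\Sph),M)$ preserves colimits, and $K(U(\cC))$
is the non-connective $K$-theory spectrum of $\cC$.
\item Every object of $\Mot$ is equivalent to $U(\cC)$ for some $\cC$.
\end{enumerate}
\end{thm}
The last statement is the theorem of Ramzi, Sosnilo and Winges \cite{RSW}.

As $\Perf(\Q) \otimes \Perf(\Q) \simeq \Perf(\Q)$, the object
$\one = U(\Q) \otimes H\Q$ is an idempotent commutative algebra in $\Mot$. Its
modules form a full subcategory $\cM \subset \Mot$ which is closed under
colimits and is symmetric monoidal with unit $\one$. If $M \in \cM$ and
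$M \simeq U(\cC)$, then also $M \simeq U(\cC \otimes \Perf(\Q))$. Hence every
object of $\cM$ is the motive of a $\Q$-linear category, or equivalently
\cite{Co} of a dg category over $\Q$.

For a commutative $\Q$-algebra $A$ we write
$$ \mo{A} = U(A) \otimes H\Q. $$
This is a commutative algebra in $\cM$. We have
$\mo{A} \otimes \mo{A'} \simeq \mo{A \otimes A'}$, and $K\mo{A}$ is the
rational $K$-theory of $A$. The class of a unit $a$ in $K_1\mo{A}$ is denoted
by $\{a\}$.

Let $\T$ be the circle group and let $\cD$ be the symmetric monoidal
$\infty$-category of rational chain complexes with $\T$-action. Its underlying
$\infty$-category is the derived category of \emph{mixed complexes}, that is,
of dg modules over $\Q[B]/B^2$ with $B$ of degree one \cite{Ho}. The unit is
$\Q$ with the trivial action. The free module $P = \Q[B]/B^2$ corresponds to
the chains on $\T$ and is a compact generator. By the projection formula the
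functor $P \otimes (-)$ factors through the functor that forgets the action.
In particular, $P \otimes Z$ is a sum of shifts of $P$ for every $Z \in \cD$.

The Hochschild complex of $\cC \otimes \Perf(\Q)$ over $\Q$ is a symmetric
monoidal localizing invariant of $\cC$. It defines a symmetric monoidal colimit
preserving functor
$$ \HH\colon \Mot \lra \cD $$
with $\HH(\one) = \Q$. On mapping spectra out of the unit it induces a natural
map
$$ \ch\colon K(M) \lra \HH(M)^{h\T}, $$
which is the Chern character to negative cyclic homology (compare \cite{CT}).
The image of $\{a\}$ in $\HH_1(A) = \Omega^1_A$ is $da/a$. We need three
classical results about a commutative $\Q$-algebra $A$.
\begin{itemize}
\item Let $A[\varepsilon]$ be the ring of dual numbers. Then $\ch$ is an
equivalence on the fiber of $\mo{A[\varepsilon]} \ra \mo{A}$. This is a case of
Goodwillie's theorem \cite{Go}.
\item If $A$ is regular noetherian, then the classes $1$ and $\{x\}$ induce an
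equivalence $K(A) \oplus \Sigma K(A) \simeq K(A[x^{\pm 1}])$. This is the
fundamental theorem \cite[V.6, V.8]{We}.
\item If $A$ is a filtered colimit of smooth $\Q$-algebras, then $\HH\mo{A}$
is the mixed complex $\Omega^*_A$ with trivial differential and with $B$ the de
Rham differential \cite[3.4]{Lo}.
\end{itemize}

\section{The involution on $\Mot$} \label{sec:inv}
Taking opposites is an involution of $\Cat$ that preserves filtered colimits
and exact sequences.

\begin{defn}
We denote by $\sigma\colon \Mot \ra \Mot$ the colimit preserving involution
with $\sigma U(\cC) = U(\cC^\op)$, and we call $\sigma M$ the \emph{opposite}
of the motive $M$.
\end{defn}

For a commutative ring or ring spectrum $R$, dualization is an equivalence
$\Perf(R)^\op \simeq \Perf(R)$ that commutes with base change. It gives an
equivalence
\begin{equation} \label{eq:comm}
\sigma U(R) \simeq U(R)
\end{equation}
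which is natural in $R$. Applying $\sigma$ to maps $U(\Sph) \ra U(R)$ we get a
natural involution $\tau$ of $K_*(R)$.

By the Yoneda lemma, a natural map $K(\cC) \ra K(\cC^\op)$ is determined by
its value on $1 \in K_0(\Sph)$. So the map induced by $\sigma$ is the usual
equivalence, and on $K_*(\Z)$ the involution $\tau$ is the standard one, which
is induced by $g \mapsto (g^t)^{-1}$. In terms of the bar construction this
involution transposes the matrices and reverses their order; see \cite{BF},
and \cite[section 4]{Ri} for bimonoidal categories. We need the corresponding
reversal of the cyclic bar construction.

\begin{defn}
For a mixed complex $Z$ let $Z^-$ be the same chain complex with the operator
$-B$ in place of $B$. This defines an exact involution of $\cD$.
\end{defn}

\begin{lem} \label{lem:reverse}
There is a natural equivalence $\HH(\sigma M) \simeq \HH(M)^-$.
\end{lem}
\begin{proof}
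By Theorem \ref{thm:mot} it suffices to give a natural isomorphism between the
normalized Hochschild complexes of a dg category over $\Q$ and of its opposite
that changes the sign of $B$. Consider
$$ y(a_0,a_1,\ldots,a_n) = \pm(-1)^{n(n+1)/2}(a_0,a_n,\ldots,a_1), $$
where $\pm$ is the Koszul sign. The dihedral identities \cite[5.2]{Lo} say
that $y$ commutes with the differential and anticommutes with $B$.
\end{proof}

\section{Cellular motives} \label{sec:cell}
This section is not used in the later ones. By a theorem of Efimov
\cite[theorem 4.10]{E1}, a localizing invariant extends uniquely to dualizable
stable $\infty$-categories. We denote the extension of $U$ again by $U$. Lehner
asks in \cite{Le1} for a practical condition on a dualizable category $\cE$
which implies $U(\cE) \simeq U(\cE^\vee)$ and which holds for sheaves on
continuous posets and on stably locally compact spaces. Here is one.

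\begin{prop} \label{prop:crit}
If $U(\cE) \simeq E \otimes U(\Sph)$ for some spectrum $E$, then
$U(\cE^\vee) \simeq U(\cE)$.
\end{prop}
\begin{proof}
The invariants $U((-)^\vee)$ and $\sigma U$ agree on compactly generated
categories, because $\mathrm{Ind}(\cC)^\vee = \mathrm{Ind}(\cC^\op)$. By
Efimov's theorem they agree in general; Lehner uses the same argument for
$K$-theory. As $\sigma$ preserves colimits and fixes $U(\Sph)$, it fixes
$E \otimes U(\Sph)$.
\end{proof}

\begin{ex}
For sheaves of spectra on a continuous poset, $E$ is a sum of spheres indexed
by the compact elements \cite[section 5]{E1}. For sheaves on a stably locally
compact space, $E$ is the compactly supported cohomology of the associated
patch space with coefficients in $\Sph$. This is the formula of \cite{Le2},
applied with the target $\Mot$, which is dualizable by \cite{E2}. In both cases
the motive of cosheaves is therefore determined by the motive of sheaves.
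\end{ex}

The condition in Proposition \ref{prop:crit} says that $U(\cE)$ is built from
cells $\Sigma^n U(\Sph)$ in a way that is defined over the sphere. It cannot be
weakened to the mere existence of a cell structure. The reason is that $\tau$
is non-trivial on $K(\Sph) = A(*)$, which one sees by comparison with $K(\Z)$
as in \cite[proposition 8.1]{Ri}.

\begin{prop} \label{prop:two}
There is a category $\cC \in \Cat$ whose motive is the cofiber of a map
$\Sigma^{13}U(\Sph) \ra U(\Sph)$ and for which
$$ |K_{13}(\cC \otimes \cC)| = 3 \cdot |K_{13}(\cC \otimes \cC^\op)| < \infty. $$
In particular $U(\cC) \not\simeq U(\cC^\op)$.
\end{prop}
\begin{proof}
The spectrum $K(\Sph)$ is connective with $K_0(\Sph) = \Z$, and its homotopy
groups are finitely generated \cite{Dw}. The unit $\Sph \ra K(\Sph)$ is split
injective and $K(\Sph) \ra K(\Z)$ is a rational equivalence \cite{Wa}. The
vector space $K_{13}(\Z) \otimes \Q$ is one-dimensional \cite{Bo}, and $\tau$
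acts on it by $-1$ \cite[lemma 2.4]{FH}. After multiplying an element of
infinite order by a suitable integer we thus find $v \in K_{13}(\Sph)$ of
infinite order with $\tau v = -v$.

Let $w \in K_{13}(\Sph)$ be the image of a generator of
$\pi_{13}\Sph = \Z/3$. It has order three, and it is fixed by $\tau$ because
$\tau$ is induced by a map of spectra that preserves the unit. Put $z = v+w$
and choose $\cC$ such that $U(\cC)$ is the cofiber of $z$. Then $U(\cC^\op)$ is
the cofiber of $\tau z = -z+2w$. The motives of $\cC \otimes \cC$ and
$\cC \otimes \cC^\op$ have cells in dimensions $0$, $14$, $14$ and $28$, so
$$ K_{13}(\cC \otimes \cC) = K_{13}(\Sph)/\Z z, \qquad
K_{13}(\cC \otimes \cC^\op) = K_{13}(\Sph)/(\Z z + \Z w). $$
As $z$ has infinite order, the first group is finite and $w$ has order three
in it.
\end{proof}

This example still depends on the torsion element $w$. The rest of the paper
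is concerned with an example in $\cM$.

\section{A map of mixed complexes} \label{sec:mixed}
We write $\Hom$ for morphisms in the homotopy category of $\cD$.

\begin{defn}
Let $i \leq j$ be integers of the same parity. The mixed complex $L(i,j)$ is
the free $\Q[B]/B^2$-module on generators $e_i, e_{i+2}, \ldots, e_j$, where
$e_k$ has degree $k$, with differential
$$ de_i = 0, \qquad de_k = Be_{k-2} \quad \text{for } k>i. $$
\end{defn}
It is a compact object of $\cD$. Its homology is two-dimensional, spanned by
$e_i$ in degree $i$ and by $Be_j$ in degree $j+1$. The morphisms between these
objects are known from the study of triangulated categories generated by a
spherical object (see \cite{HJY}). We include the computation because we need
explicit representatives.

\begin{lem} \label{lem:hom}
The vector space $\Hom(L(i,j),L(m,n))$ is zero except in the following two
cases, where it is one-dimensional.
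\begin{enumerate}
\item The number $i-m$ is even and $i \leq m \leq j \leq n$. A generator $p$
is given by $p(e_k) = e_k$ for $k \geq m$ and $p(e_k) = 0$ for $k<m$.
\item The number $i-m$ is odd and $m+1 \leq i \leq n+1 \leq j$. A generator
$q$ is given by $q(e_i) = Be_{i-1}$ and $q(e_k) = 0$ for $k>i$.
\end{enumerate}
\end{lem}
\begin{proof}
The source is semi-free, so we have to determine $B$-linear chain maps up to
$B$-linear homotopy. In this proof the index $k$ has the parity of $i$.

Let $i-m$ be even. A module map of degree zero has the form
$e_k \mapsto c_ke_k$, where we set $c_k = 0$ unless
$k \in [i,j] \cap [m,n]$. It is a chain map if and only if $c_k = c_{k-2}$
whenever $k \in [i,j]$ and $k-2 \in [m,n]$. So $c_k$ is constant on the
intersection. The constant is forced to be zero at the lower end precisely if
$i>m$, and at the upper end precisely if $j>n$. A map of degree one sends $e_k$
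to a multiple of $Be_k$ and has trivial boundary.

Let $i-m$ be odd and put $J = [i,j] \cap [m+1,n+1]$. For $k \in J$ let $q_k$
send $e_k$ to $Be_{k-1}$ and the other generators to zero. For $k \notin J$ let
$q_k = 0$. The $q_k$ with $k \in J$ form a basis of the module maps of degree
zero, and they are chain maps. The maps $e_k \mapsto e_{k+1}$ with
$k \in [i,j] \cap [m-1,n-1]$ form a basis in degree one, and their boundaries
are $q_k - q_{k+2}$. Thus all $q_k$ with $k \in J$ are homotopic. They become
zero at the lower end precisely if $i<m+1$, and at the upper end precisely if
$j<n+1$.
\end{proof}

\begin{lem} \label{lem:sign}
There are isomorphisms $L(i,j) \cong L(i,j)^-$ under which $p^-$ corresponds
to $p$, and under which $q^-$ corresponds to $(-1)^iq$ if $q$ has source
$L(i,j)$.
\end{lem}
\begin{proof}
Put $s_k = (-1)^{\lfloor k/2 \rfloor}$. Since $s_k = -s_{k-2}$, the map
$e_k \mapsto s_ke_k$, $Be_k \mapsto -s_kBe_k$ is a chain map, and it
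anticommutes with $B$. Conjugation by these maps fixes $p$ and multiplies $q$
by $-s_is_{i-1} = (-1)^i$.
\end{proof}

Isomorphism classes of maps between nilpotent $\Q[u]$-modules can depend on
continuous parameters \cite{RS}. We define a family of this kind in $\cD$,
chosen so that the parameter is sensitive to the sign in Lemma \ref{lem:sign}.

\begin{defn} \label{def:g}
Let $W = W_0 \oplus \ldots \oplus W_3$ and $Z = Z_0 \oplus \ldots \oplus Z_3$
with
$$ \begin{array}{llll}
W_0 = L(0,16), & W_1 = L(2,4), & W_2 = L(7,9), & W_3 = L(12,14), \\
Z_0 = L(2,18), & Z_1 = L(4,6), & Z_2 = L(9,11), & Z_3 = L(14,16).
\end{array} $$
For $\lambda \in \Q^\times$ let $g_\lambda\colon W \ra Z$ be the map
$$ g_\lambda = \begin{pmatrix}
p & p & 0 & 0 \\
0 & p & \lambda q & 0 \\
0 & 0 & p & q \\
p & 0 & 0 & p
\end{pmatrix}, $$
where the columns are indexed by the $W_i$ and the rows by the $Z_i$.
\end{defn}
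The eight entries exist and are non-trivial by Lemma \ref{lem:hom}. The source
$W_2$ of the first $q$ begins in odd degree and the source $W_3$ of the second
one begins in even degree. Lemma \ref{lem:sign} therefore gives an isomorphism
of arrows
\begin{equation} \label{eq:flip}
(g_\lambda)^- \cong g_{-\lambda}.
\end{equation}
Lemma \ref{lem:hom} also shows that $\Hom(W_i,W_j) = 0$ for $i \neq j$ and that
$\Hom(W_i,W_i) = \Q$. The same holds for the $Z_i = \Sigma^2W_i$. So every
endomorphism of $W$ or of $Z$ is a diagonal matrix with rational entries.

\begin{lem} \label{lem:rigid}
Let $\alpha = \mathrm{diag}(\alpha_0,\ldots,\alpha_3)$ be an endomorphism of
$Z$ with $\alpha_0 \neq 0$, and let $\delta$ be an endomorphism of $W$. If
$\alpha g_\lambda = g_\mu \delta$, then $\lambda = \mu$.
\end{lem}
\begin{proof}
The diagonal entries of the equation give $\alpha_i = \delta_i$ for all $i$.
The other four entries give $\alpha_0 = \alpha_1$, $\alpha_2 = \alpha_3$,
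$\alpha_3 = \alpha_0$ and $\alpha_1\lambda = \mu\alpha_2$.
\end{proof}

\begin{lem} \label{lem:retract}
The mixed complex $Z_0$ is not a retract of $W$, of $\Sigma^kZ$ for
$k \neq 0$, or of a sum of shifts of $P$.
\end{lem}
\begin{proof}
Each of these objects is a sum of mixed complexes $L(i,j)$ with
$(i,j) \neq (2,18)$. As $Z_0$ is compact and its endomorphisms form a field, it
would be a retract of one of the summands. But no summand has homology in both
of the degrees $2$ and $19$.
\end{proof}

\section{Nilpotent and regular motives} \label{sec:nil}
Let $N$ be the fiber of $\mo{\Q[\varepsilon]} \ra \one$. Let $\cA \subset \cM$
be the thick subcategory generated by the objects $\mo{A}$ for commutative
$\Q$-algebras $A$, and let $\cN \subset \cA$ be the thick subcategory generated
by the objects $\mo{A} \otimes N$. Then $\cA$ is closed under tensor products
and $\cA \otimes \cN \subset \cN$.

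\begin{defn}
A motive in $\cM$ is \emph{nilpotent} if it lies in the closure of $\cN$ under
filtered colimits. It is \emph{regular} if it lies in the localizing
subcategory generated by the $\mo{A}$ with $A$ regular noetherian.
\end{defn}
By \eqref{eq:comm} both classes are preserved by $\sigma$.

We want to show that Hochschild homology does not see maps from nilpotent
motives to regular ones. To this end we recover $\HH(M)$ from the part of
weight one in the cyclic homology of Laurent polynomials over $M$. For
polynomial rings this device is familiar from the study of Bass' $NK$-groups
\cite{CHWW}. We use multiplication by $\{x\}$ to keep track of $B$.

Let $\Lambda = \Q[\xi]/\xi^2$ be the free commutative $H\Q$-algebra on a class
$\xi$ of degree one. A $\Lambda$-algebra structure on a commutative algebra $R$
in $\cM$ is given, up to equivalence, by an element of $K_1(R)$. We put
$$ G = \mo{\Q[x^{\pm 1}]} $$
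and regard $G$ as a $\Lambda$-algebra via $\{x\}$.

The commutative algebra $\HH(G)$ in $\cD$ is graded by the weight in $x$,
$$ \HH(G) = \bigoplus_{n \in \Z} \Omega_n, $$
and the homology of $\Omega_n$ has the basis $x^n$, $x^{n-1}dx$. The de Rham
description shows that the map $\pi_1\HH(G)^{h\T} \ra \pi_1\HH(G)$ is
bijective. It sends $\ch\{x\}$ to $dx/x$, so $\ch\{x\}$ comes from
$\Omega_0^{h\T}$. Hence the $\Lambda$-algebra structure of $\HH(G)$ factors
through $\Omega_0$, and the weight decomposition is a decomposition of
$\Lambda$-modules in $\cD$.

\begin{lem} \label{lem:morita}
The functors
$$ \Theta\colon \Mod_\Lambda \ra \cD, \quad
\Theta(V) = \Omega_1 \otimes_\Lambda V, \qquad \text{and} \qquad
\Psi\colon \cD \ra \Mod_\Lambda, \quad
\Psi(T) = (T \otimes \Omega_1)^{h\T}, $$
are equivalences.
\end{lem}
\begin{proof}
As $Bx = dx$, the mixed complex $\Omega_1$ is free on $x$. So it is a compact
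generator of $\cD$, and evaluation at $x$ identifies its graded endomorphisms
with its homology. Since $\xi \cdot x = dx$, the action of $\Lambda$ identifies
$\Lambda$ with the endomorphism algebra of $\Omega_1$. Morita theory shows that
$\Theta$ is an equivalence. The dual $\Omega_1^\vee \simeq \Sigma^{-1}P$ is
again a compact generator with endomorphism algebra $\Lambda$, and
$\Psi = \map(\Omega_1^\vee,-)$.
\end{proof}

\begin{prop} \label{prop:orth}
Let $h\colon Y \ra X$ be a map from a nilpotent motive to a regular motive.
Then $\HH(h) \circ t = 0$ for every map $t\colon T \ra \HH(Y)$ with $T$ compact
in $\cD$.
\end{prop}
\begin{proof}
As $\HH$ preserves colimits, the class of all $Y$ for which the claim holds is
closed under filtered colimits. So we may assume $Y \in \cN$, and in this case
we prove that $\HH(h) = 0$.

For $M \in \cM$ consider the natural map of $\Lambda$-modules
$$ c_M\colon K(M \otimes G) \stackrel{\ch}{\lra}
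(\HH(M) \otimes \HH(G))^{h\T} \lra \Psi(\HH(M)), $$
where the second map is induced by the projection to $\Omega_1$ and thus has a
$\Lambda$-linear section. For $M = \mo{A} \otimes N$ the first map is an
equivalence by Goodwillie's theorem for $A[x^{\pm 1}]$. It is then an
equivalence for all $M \in \cN$. Therefore $c_Y$ is split surjective.

On the other hand, the unit of $G$ induces a map of $\Lambda$-modules
$\Lambda \otimes K(M) \ra K(M \otimes G)$. By the fundamental theorem it is an
equivalence for $M = \mo{A}$ with $A$ regular noetherian. Both sides preserve
colimits, so it is an equivalence for $M = X$. Hence the $\Lambda$-linear map
$c_X$ is determined by its restriction to $K(X)$. This restriction is trivial,
because the unit $\Q \ra \HH(G)$ factors through $\Omega_0$. So $c_X = 0$.

By naturality
$$ \Psi(\HH(h)) \circ c_Y = c_X \circ K(h \otimes G) = 0. $$
It follows that $\Psi(\HH(h)) = 0$, and Lemma \ref{lem:morita} gives
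$\HH(h) = 0$.
\end{proof}

\section{The motive of a map of mixed complexes} \label{sec:real}
We realize $g_\lambda$ by motives in two steps. The first one removes the
weights $n \neq 1$ from $G$. This matters, because the automorphism
$x \mapsto x^{-1}$ of $G$ changes the sign of $\{x\}$ and would undo the effect
of $\sigma$. Let
$$ \Gamma = \bigoplus_{k \geq 0} \Sigma^{2k}\Q \in \cD. $$

\begin{lem} \label{lem:phi}
There is an exact functor $\Phi$ from the compact objects of $\cD$ to $\cM$
with a natural equivalence $\HH(\Phi(T)) \simeq \Gamma \otimes T$. Every
$\Phi(T)$ is obtained by iterated filtered colimits from objects of the thick
subcategory generated by $G$.
\end{lem}
\begin{proof}
Regard $\one$ as a $\Lambda$-algebra via $\{2\} \in K_1\mo{\Q}$ and form the
commutative algebra $S = \one \otimes_\Lambda \Q$ in $\cM$. The class $\{2\}$
is trivial in $K_1(S)$. As $\Q$ is a filtered colimit of perfect
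$\Lambda$-modules, $S$ is a filtered colimit of objects of the thick
subcategory generated by $\one$. The group $\pi_1(\Q^{h\T})$ vanishes, so
$\Lambda$ acts on $\HH(\one)$ through its augmentation. Thus $\HH(S)$ is
$\Q \otimes_\Lambda \Q$ with the trivial $\T$-action, and this is $\Gamma$.

Now consider $G \otimes S$ with the $\Lambda$-algebra structure given by
$\{x\}$. The ring automorphism $x \mapsto 2x$ and the identity of $S$ define an
automorphism $\varphi$ of this commutative algebra. In $K_1(G \otimes S)$ we
have
$$ \varphi\{x\} = \{2\} + \{x\} = \{x\}. $$
As $\Lambda$ is free on $\xi$, we can promote $\varphi$ to a map of
$\Lambda$-algebras. Let $H$ be the colimit of the sequence of $\Lambda$-modules
$$ G \otimes S \stackrel{\varphi_1}{\lra} G \otimes S
\stackrel{\varphi_2}{\lra} G \otimes S \lra \ldots, \qquad
\varphi_k = \prod_{|n| \leq k,\ n \neq 1} (\varphi - 2^n). $$
On the homology of the summand $\Omega_n \otimes \Gamma$ of
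$\HH(G \otimes S)$ the map $\varphi$ is multiplication by $2^n$. Hence the
$\varphi_k$ are invertible there if $n=1$, and they are eventually zero
otherwise. So the composite
$$ \Omega_1 \otimes \Gamma \lra \HH(G \otimes S) \lra \HH(H) $$
is an equivalence of $\Lambda$-modules in $\cD$.

We define $\Phi(T) = H \otimes_\Lambda \Theta^{-1}(T)$. Then
$\HH(\Phi(T)) \simeq \Gamma \otimes T$. The module $V = \Theta^{-1}(T)$ is
perfect, so $G \otimes_\Lambda V$ lies in the thick subcategory generated by
$G$. Finally, $\Phi(T)$ is a sequential colimit of copies of
$(G \otimes_\Lambda V) \otimes S$.
\end{proof}

The second step maps these regular motives to nilpotent ones without losing
Hochschild homology. It is an instance of the usual Adams tower.

\begin{lem} \label{lem:env}
For every compact $T \in \cD$ there are an object $E \in \cN$ and a map
$\one \ra E$ such that the induced map $T \ra T \otimes \HH(E)$ is split
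injective.
\end{lem}
\begin{proof}
The class $\{1+\varepsilon\}$ defines a map
$\eta\colon \one \ra \Sigma^{-1}N$. Let $\kappa\colon I \ra \one$ be its fiber
and let $E_r$ be the cofiber of
$\kappa^{\otimes r}\colon I^{\otimes r} \ra \one$. The object $E_r$ has a
finite filtration with quotients $I^{\otimes k} \otimes \Sigma^{-1}N$ for
$0 \leq k<r$. As $I \in \cA$, it lies in $\cN$.

On underlying chain complexes $\HH(\eta)$ sends $1$ to
$d\varepsilon/(1+\varepsilon) = d\varepsilon$, which is not zero in
$\Omega^1_{\Q[\varepsilon]}$. So the underlying map of $\HH(\eta)$ is split
injective, and that of $\HH(\kappa)$ is trivial. It follows that
$P \otimes \HH(\kappa) = 0$ in $\cD$. The objects $T$ with
$T \otimes \HH(\kappa)^{\otimes r} = 0$ for some $r$ form a thick subcategory,
because in a cofiber sequence the sum of the exponents for the outer terms is
an exponent for the middle term. This subcategory contains $P$ and hence all
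compact objects. For such an $r$ we can take $E = E_r$.
\end{proof}

\begin{defn} \label{def:M}
Let $f\colon V \ra W$ be the fiber of the map $g_1\colon W \ra Z$ from
Definition \ref{def:g}, and choose $\one \ra E$ as in Lemma \ref{lem:env} for
$T = W$. We define $M_0 \in \cM$ to be the cofiber of the composite
$$ \Phi(V) \stackrel{\Phi(f)}{\lra} \Phi(W) \lra \Phi(W) \otimes E. $$
\end{defn}

\begin{prop} \label{prop:sum}
Let $F$ be a field of characteristic zero and let $M = M_0 \otimes \mo{F}$.
There is a cofiber sequence
$$ Y \stackrel{\iota}{\lra} M \stackrel{\partial}{\lra} X $$
with $Y$ nilpotent and $X$ regular, such that $\HH(\iota)$ is isomorphic to a
direct sum of arrows of the following three types:
\begin{enumerate}
\item[(a)] shifts $\Sigma^kg_1$, where $k=0$ occurs at least once,
\item[(b)] identity maps,
\item[(c)] maps whose target is a sum of shifts of $P$.
\end{enumerate}
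\end{prop}
\begin{proof}
Take $Y = \Phi(W) \otimes E \otimes \mo{F}$ and
$X = \Sigma\Phi(V) \otimes \mo{F}$. By Lemma \ref{lem:phi} and because
$\cA \otimes \cN \subset \cN$, the motive $Y$ is nilpotent. The motive $X$ lies
in the localizing subcategory generated by $\mo{F[x^{\pm 1}]}$, so it is
regular.

By the choice of $E$ we can write $W \otimes \HH(E) \simeq W \oplus W'$ in such
a way that the map from $W$ is the inclusion of the first summand. The map from
$W \oplus W'$ to the cofiber of $(f,0)\colon V \ra W \oplus W'$ is
$g_1 \oplus \id_{W'}$. Hence
$$ \HH(\iota) \cong \HH\mo{F} \otimes \Gamma \otimes (g_1 \oplus \id_{W'}). $$
The mixed complex $\HH\mo{F} = \Omega^*_F$ has trivial differential, so it is a
sum of shifts of $\Q$ and of $P$. One of the summands is $\Q$ in degree zero,
spanned by $1$. The same is then true for $\HH\mo{F} \otimes \Gamma$, and the
claim follows.
\end{proof}

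\section{Non-equivalence} \label{sec:main}

\begin{thm} \label{thm:main}
There is a small dg category $\cC$ over $\Q$ with the following property. For
every field $F$ of characteristic zero the motives $U(\cC \otimes F)$ and
$U(\cC^\op \otimes F)$ are rational, and the first one is not a retract of the
second one in $\Mot$. In particular they are not equivalent.
\end{thm}
\begin{proof}
As explained in Section \ref{sec:mot}, we can choose $\cC$ with
$U(\cC) \simeq M_0$. The two motives are then $M = M_0 \otimes \mo{F}$ and
$\sigma M$. Both are rational. Assume that there are maps
$e\colon M \ra \sigma M$ and $e'\colon \sigma M \ra M$ with $e'e = \id$.

Take the cofiber sequence of Proposition \ref{prop:sum}. Applying $\sigma$
gives a cofiber sequence $\sigma Y \ra \sigma M \ra \sigma X$ with $\sigma Y$
nilpotent and $\sigma X$ regular. We apply Proposition \ref{prop:orth} to the
two composites
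$$ \sigma\partial \circ e \circ \iota\colon Y \ra \sigma X \qquad \text{and}
\qquad \partial \circ e' \circ \sigma\iota\colon \sigma Y \ra X. $$
For compact $T$ this shows:
\begin{enumerate}
\item[(i)] If $t\colon T \ra \HH(M)$ factors through $\HH(\iota)$, then
$\HH(e) \circ t$ factors through $\HH(\sigma\iota)$.
\item[(ii)] If $t\colon T \ra \HH(\sigma M)$ factors through
$\HH(\sigma\iota)$, then $\HH(e') \circ t$ factors through $\HH(\iota)$.
\end{enumerate}

Fix a summand $g_1\colon W \ra Z$ of $\HH(\iota)$. By Lemma \ref{lem:reverse}
and \eqref{eq:flip}, the arrow $\HH(\sigma\iota)$ is a direct sum of arrows
$A_s \ra C_s$ of the types (a), (b) and (c), but with $g_{-1}$ in place of
$g_1$. Let $\alpha^s\colon Z \ra C_s$ and $\beta^s\colon C_s \ra Z$ be the
components of $\HH(e)$ and $\HH(e')$ at the fixed summand. As $Z$ is compact,
almost all $\alpha^s$ are zero, and
$$ \sum_s \beta^s\alpha^s = \id_Z. $$
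Choose $s$ such that the entry of $\beta^s\alpha^s$ at $Z_0$ is not zero. Then
$Z_0$ is a retract of $C_s$. By Lemma \ref{lem:retract} the arrow
$A_s \ra C_s$ is either an identity map or the unshifted map $g_{-1}$.

Suppose that it is an identity map. Then
$Z \stackrel{\alpha^s}{\lra} C_s \ra \HH(\sigma M)$ factors through
$\HH(\sigma\iota)$. We use (ii) and project to the fixed summand, and find that
$\beta^s\alpha^s$ factors through $g_1\colon W \ra Z$. So $Z_0$ is a retract of
$W$, which contradicts Lemma \ref{lem:retract}.

Suppose that it is $g_{-1}$. Then $\alpha^s$ and $\beta^s$ are endomorphisms of
$Z$, hence diagonal, and the entry of $\alpha^s$ at $Z_0$ is not zero. We apply
(i) to $W \stackrel{g_1}{\lra} Z \ra \HH(M)$ and project to the summand $s$.
This gives an endomorphism $\delta$ of $W$ with
$$ \alpha^s g_1 = g_{-1}\delta, $$
which contradicts Lemma \ref{lem:rigid}.
\end{proof}

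\begin{cor}
Let $\cC$ and $F$ be as in the theorem.
\begin{enumerate}
\item The $F$-linear categories $\cC \otimes F$ and $\cC^\op \otimes F$ have
different rationalized motives in the category of localizing motives over $F$.
\item There is no category $\cC'$ with $\cC' \simeq (\cC')^\op$ and
$U(\cC') \otimes H\Q \simeq U(\cC \otimes F)$. In particular,
$U(\cC \otimes F)$ is not the rational motive of a quasi-compact
quasi-separated scheme, of a ring spectrum with anti-involution, or of a stable
$\infty$-category with duality.
\end{enumerate}
\end{cor}
\begin{proof}
Forgetting the $F$-linear structure and applying $U$ is a localizing invariant
of $F$-linear categories. So it factors through a colimit preserving functor on
motives over $F$, and this proves the first claim. For the second one note that
$U(\cC') \otimes H\Q$ is equivalent to its opposite.
\end{proof}

\begin{rem}
The category $\cC$ comes from Theorem \ref{thm:mot}, and its Hochschild
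homology is infinite-dimensional, so it is not smooth and proper. We do not
know whether there is a rational example that is smooth and proper, or one that
is an ordinary ring. Our argument also says nothing about categories over a
field of positive characteristic, where $\HH$ as defined here vanishes.
\end{rem}

\end{document}
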